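\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\DeclareMathOperator*{\Expect}{\mathbf E}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand*\dif{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The fractal uncertainty principle via martingales]{The fractal uncertainty principle for nonorthogonal measures via martingale differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

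\begin{document}
\begin{abstract}
We give a short proof of the fractal uncertainty principle of Backus--Leng--Tao, which asserts power decay for oscillatory integral operators between two ``nonorthogonal'' doubling measures on $\RR^d$. The inductive step of Dolgopyat's method is replaced by a linear inequality for martingale differences. The proof is self-contained, needs only a $C^2$ phase, and gives an explicit exponent which is at least as large as the original one.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{fractal uncertainty principle} limits how much of a function can sit near one fractal while its Fourier transform sits near another. Dyatlov--Zahl \cite{DZ16} introduced estimates of this kind in order to produce essential spectral gaps on convex cocompact hyperbolic manifolds.

For $0<h<1$, let $X_h$ be the $h$-neighborhood of a set $X\subset\RR^d$, and put
$$\mathscr F_h f(\xi) := (2\pi h)^{-d/2}\int_{\RR^d} e^{-ix\cdot\xi/h}f(x)\dif x.$$
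The problem is to find exponents $\beta$ for which
\begin{equation}\label{FUP}
\|1_{X_h}\mathscr F_h 1_{Y_h}\|_{L^2\to L^2}\lesssim h^\beta.
\end{equation}
The standard examples are \emph{$\delta$-regular} sets. These are supports of compactly supported probability measures which give mass between $C_R^{-1}r^\delta$ and $C_Rr^\delta$ to each cube of side $r\in[h,1]$ centered in the support. When $X$ is $\delta$-regular and $Y$ is $\delta'$-regular, unitarity and a volume count give $\beta=\max(0,\frac{d-\delta-\delta'}{2})$. Improvements include the following.
\begin{enumerate}
\item For $d=1$ and $0<\delta,\delta'<1$, Bourgain--Dyatlov \cite{BD18} obtained $\beta>0$, and Dyatlov--Jin \cite{DJ18} obtained $\beta>\frac{1-\delta-\delta'}{2}$.
\item For $d\geq2$, one has $\beta>0$ under a product hypothesis \cite{HS20} or under line porosity \cite{Coh25}. Badalucco--Franchi \cite{BF26} recently found an elementary proof of the latter result.
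\item For all $d$, Backus--Leng--Tao \cite{BLT25} obtained $\beta>\frac{d-\delta-\delta'}{2}$ under a nonorthogonality hypothesis.
\item For $d=1$, Cohen--Dyatlov \cite{CD26} treat much less regular sets when the phase $-x\cdot\xi$ is replaced by a nonlinear one.
\end{enumerate}
This paper is about the theorem behind (3), for which the only earlier proof that we know is the original one.

\subsection{The main theorem}
The two hypotheses below are taken from \cite{BLT25}.\footnote{Numbered references to \cite{BLT25} follow the arXiv version.} For a real function $\Phi(x,y)$, write
$$\Delta(x,x';y,y') := \Phi(x,y)-\Phi(x',y)-\Phi(x,y')+\Phi(x',y').$$

\begin{definition}
The pair $(X,Y)$ is \emph{$\Phi$-nonorthogonal} from scales $h$ to $1$, with constant $c_N\in(0,1]$, if the following holds. Whenever $x_0\in X$, $y_0\in Y$ and $r_X,r_Y\in(h,1)$, some $x_1,x_2\in X\cap B(x_0,r_X)$ and $y_1,y_2\in Y\cap B(y_0,r_Y)$ satisfy
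$$|\Delta(x_1,x_2;y_1,y_2)|\geq c_Nr_Xr_Y.$$
\end{definition}

Here $B(x,r)$ is a Euclidean ball. It lies inside $Q(x,r)$, the closed cube with center $x$ and side length $2r$.

\begin{definition}
A measure $\mu$ is \emph{doubling} on scales $[h,1]$, with constant $C\geq1$, if $\mu(Q(x,2r))\leq C\mu(Q(x,r))$ whenever $x\in\supp\mu$ and $2r\in[h,\frac12]$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{BLT25}}]\label{main}
Let $I_0,J_0\subset\RR^d$ be compact boxes. Let $\mu_X,\mu_Y$ be probability measures with supports $X\subset I_0$ and $Y\subset J_0$, doubling on scales $[h,1]$ with constants $C_X,C_Y$. Let $\Phi\in C^2(I_0\times J_0;\RR)$ and $p\in C^1(I_0\times J_0;\CC)$, and suppose that $(X,Y)$ is $\Phi$-nonorthogonal from scales $h$ to $1$ with constant $c_N$. Then the operator
$$\mathcal B_hf(x) := \int_Y e^{i\Phi(x,y)/h}p(x,y)f(y)\dif\mu_Y(y)$$
satisfies
$$\|\mathcal B_h\|_{L^2(\mu_Y)\to L^2(\mu_X)}\lesssim\|p\|_{C^1}h^{\varepsilon_0}.$$
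The exponent $\varepsilon_0>0$ and the implied constant depend only on $d$, $c_N$, $C_X$, $C_Y$ and $\|\partial^2_{xy}\Phi\|_{C^0}$.
\end{theorem}

The statement in \cite{BLT25} assumes $\Phi\in C^3$, but we have no use for the third derivative. The estimate in (3) is a consequence:

\begin{corollary}[{\cite[Corollary 1.5]{BLT25}}]\label{classical}
If $X$ is $\delta$-regular, $Y$ is $\delta'$-regular, and $(X,Y)$ is nonorthogonal from scales $h$ to $1$ for $\Phi(x,y)=-x\cdot y$, then \eqref{FUP} holds with $\beta=\frac{d-\delta-\delta'}{2}+\varepsilon_0$ for some $\varepsilon_0>0$ independent of $h$.
\end{corollary}

\subsubsection{The uncertainty exponent}
Set
\begin{equation}\label{M and ell}
M := \max\Big(1,\ \sup_{I_0\times J_0}\sum_{j,k}|\partial_{x_j}\partial_{y_k}\Phi|\Big),\qquad \ell := \Big\lceil\log_2\frac{512M}{c_N}\Big\rceil.
\end{equation}
We prove Theorem \ref{main} with
\begin{equation}\label{eta}
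\varepsilon_0 := \frac{\eta^2}{25},\qquad\text{where}\qquad \eta := 10^{-8}\Big(\frac{c_N}{M}\Big)^2(C_XC_Y)^{-2\ell}.
\end{equation}
We check in \S\ref{comparison} that this recovers the explicit bound of \cite[\S1.1.1]{BLT25}.

\subsubsection{Applications to spectral gaps}
Theorem \ref{main} is the harmonic analysis input to \cite[Theorem 1.6]{BLT25}. That result improves the Patterson--Sullivan gap for convex cocompact hyperbolic manifolds with Zariski dense fundamental group, making quantitative the work of Naud \cite{Nau05} and Stoyanov \cite{Sto11}. We have nothing to add to its deduction from Theorem \ref{main}, and do not repeat it.

\subsection{Idea of the proof}
\subsubsection{Model problem: Cantor sets without carries}
Let $A,B$ be finite alphabets, and let $H$ be an $A\times B$ matrix of rank at least $2$ whose entries have modulus $1$. Give $X=A^K$ and $Y=B^K$ their uniform measures, and consider
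$$u(x,y) := f(y)\prod_{j=1}^KH(x_{K+1-j},y_j).$$
Let $P_n$ average over the digits $y_{n+1},\dots,y_K$. Then $P_0u$ plays the role of $\mathcal B_hf$, while $P_Ku=u$ has the same $L^2$ norm as $f$.

Changing the digit $x_{K-n}$ multiplies $u$ by a function of $y_{n+1}$ alone, and for some change of digit this function is not constant. So, with all other digits frozen, $P_{n+1}u$ cannot be independent of $y_{n+1}$ for every value of $x_{K-n}$, unless it vanishes. This is a statement about a fixed finite-dimensional space, and therefore
$$\|P_nu\|\leq C\|(P_{n+1}-P_n)u\|.$$
By Pythagoras' theorem $\|P_{n+1}u\|^2\geq(1+C^{-2})\|P_nu\|^2$, so $P_0u$ is exponentially small in $K$.

\subsubsection{The general case}
Now take $u(x,y)=e^{i\Phi(x,y)/h}f(y)$, and let $P_n$ average in $y$ over tiles of size $5^{-n}$. Moving $x$ by about $5^nh$ multiplies $u$ by a function of $y$ which varies on scale $5^{-n}$. This function is no longer constant on the tiles of the next generation, but it is Lipschitz. As a result all of the later differences $D_k=P_{k+1}-P_k$ appear, with geometrically decaying weights:
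$$\|P_nu\|^2\lesssim\sum_{k\geq n}5^{n-k}\|D_ku\|^2.$$
The extra terms do no harm, because the sum of the two sides of this inequality still grows geometrically in $n$.

\subsubsection{Comparison with earlier proofs}
Several ingredients are borrowed. Averaging over a tile $J$, pairing it with tiles $I$ of size about $h/\operatorname{diam}J$, and gaining a fixed factor at each scale from $\Delta$ is the scheme of Dyatlov--Jin \cite{DJ18}, which goes back to Dolgopyat \cite{Dol98} and Naud \cite{Nau05}. The use of doubling to turn one nonorthogonal quadruple into an event of positive probability comes from \cite{BLT25}. Our tiles are Christ's cubes \cite{Chr90} (see also \cite{HK12,KRS12}), and it was already suggested in \cite{BLT25} that these might be usable here. Four-point averages and energy increments are standard in the theory of quasirandomness; see for instance \cite{Gow06}.

The new part is the inductive step. In \cite{DJ18,BLT25} one tracks rescaled $C^1$ norms of the tile averages, assumes that the triangle inequality for these norms is nearly an equality, and works towards a contradiction. In \cite{BLT25} this requires a tree with a very large base, and a chain of conditional moment bounds for the values at maximizing points. We track only $L^2$ norms, and the step is a direct estimate (Proposition \ref{step}). It works however small the gain $\eta$ is, so no error term has to be made smaller than the gain, and the base of the tree can be $5$.

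\subsection{Outline of the paper}
We fix notation in \S\ref{prelim}. In \S\ref{discretization} we build the tiles and prove two estimates on them, and in \S\ref{induction} we combine these estimates to prove Theorem \ref{main}. No result from the literature is used. The final \S\ref{applications}, which is not needed for the theorem, contains the proof of Corollary \ref{classical} and the comparison of exponents.

\section{Preliminaries}\label{prelim}
\subsection{Notation}
From now on, distances, diameters and Lipschitz constants in $\RR^d$ refer to the $\ell^\infty$ norm, written $|\cdot|$. For $I\subset X$ of positive measure, $\Expect_{x\in I}$ is the average with respect to $\mu_X|_I/\mu_X(I)$, and similarly for subsets of $Y$. Variables listed under the same expectation are independent.

Let $K$ be the integer determined by
\begin{equation}\label{K}
\frac{h}{45M}<5^{-K}\leq\frac{h}{9M}.
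\end{equation}

\subsection{A mean value estimate}
The quantity $\Delta(x,x';y,y')$ is the integral of $\partial_\sigma\partial_\tau[\Phi(x+\sigma(x'-x),y+\tau(y'-y))]$ over $(\sigma,\tau)\in[0,1]^2$. Hence
\begin{equation}\label{MVT}
|\Delta(x,x';y,y')|\leq M|x-x'|\,|y-y'|.
\end{equation}
This is the only way in which the smoothness of $\Phi$ is used.

\section{Discretization of sets and measures}\label{discretization}
\subsection{Constructing the tiles}
Since only finitely many scales are involved, Christ's cubes can be obtained by composing nearest point maps.

\begin{lemma}\label{tiles}
Every nonempty compact set $Z\subset\RR^d$ has finite Borel partitions $V_0(Z),\dots,V_K(Z)$, each refining the previous one, such that every \emph{tile} $I\in V_n(Z)$ has a \emph{center} $z\in Z$ with
\begin{equation}\label{fat}
Z\cap Q(z,\tfrac14 5^{-n})\subset I\subset Q(z,\tfrac54 5^{-n}).
\end{equation}
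In particular, $I$ has diameter at most $3\cdot5^{-n}$.
\end{lemma}
\begin{proof}
Let $Z_n$ be a maximal subset of $Z$ whose points are at distance at least $5^{-n}$ from each other. Let $\pi_n:Z\to Z_n$ send each point to a nearest point of $Z_n$, with ties broken by a fixed ordering. By maximality, $|\pi_n(x)-x|<5^{-n}$. Put $\sigma_{K+1}:=\id$ and $\sigma_n:=\pi_n\circ\sigma_{n+1}$, and let $V_n(Z)$ consist of the fibers $\sigma_n^{-1}(z)$, $z\in Z_n$. These partitions are nested.

Summing a geometric series gives $|\sigma_n(x)-x|<\frac54 5^{-n}$, which is the second inclusion. If $x\in Z$ is within $\frac14 5^{-n}$ of $z\in Z_n$, then $|\sigma_{n+1}(x)-z|<\frac12 5^{-n}$. So $z$ is the only nearest point of $Z_n$ to $\sigma_{n+1}(x)$, and $\sigma_n(x)=z$.
\end{proof}

Fix such partitions of $X$ and $Y$. By \eqref{fat}, every tile has positive measure.

\subsection{Martingale differences}
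For $v\in L^2(\mu_Y)$ and $0\leq n\leq K$, let $P_nv$ be the function equal to $\Expect_{y\in J}v(y)$ on each $J\in V_n(Y)$. Put $P_{K+1}:=\id$ and
$$D_k := P_{k+1}-P_k,\qquad S_nv := \sum_{k=n}^K5^{n-k}|D_kv|.$$
The operators $P_n,D_n,\dots,D_K$ are mutually orthogonal projections whose sum is the identity. The function $S_nv$ controls the covariance of $v$ with any Lipschitz function:

\begin{lemma}\label{covariance}
If $v\in L^2(\mu_Y)$ and $g:Y\to\CC$ is Lipschitz, then pointwise on $Y$,
$$|P_n(gv)-P_ng\cdot P_nv|\leq3\cdot5^{-n}\Lip(g)\,P_nS_nv.$$
\end{lemma}
\begin{proof}
For $k\geq n$, the function $P_kg\cdot D_kv$ has mean zero on each tile of $V_k(Y)$, so $P_n$ annihilates it. Therefore
$$P_n(gv)-P_ng\cdot P_nv=\sum_{k=n}^KP_n(gD_kv)=\sum_{k=n}^KP_n\big((g-P_kg)D_kv\big).$$
It remains to note that $|g-P_kg|\leq3\cdot5^{-k}\Lip(g)$.
\end{proof}

\subsection{Nonorthogonality on average}
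The doubling and nonorthogonality hypotheses enter only through the next estimate.

\begin{proposition}\label{four point}
Let $\ell\leq n\leq K-\ell$, $I\in V_{K-n}(X)$ and $J\in V_n(Y)$. Then
$$\Expect_{\substack{x,x'\in I\\ y,y'\in J}}\cos\frac{\Delta(x,x';y,y')}{h}\leq1-\eta.$$
\end{proposition}
\begin{proof}
Put $s:=5^{n-K}$ and $t:=5^{-n}$. Both are at most $5^{-\ell}$, and by \eqref{K} and \eqref{M and ell} both are at least $5^\ell st>5^\ell h/(45M)\geq2^\ell h$. So we may apply nonorthogonality at the centers $x_I,y_J$ of the two tiles, with radii $s/8$ and $t/8$. This gives $x_1,x_2\in X\cap Q(x_I,s/8)$ and $y_1,y_2\in Y\cap Q(y_J,t/8)$ with
\begin{equation}\label{quadruple}
|\Delta(x_1,x_2;y_1,y_2)|\geq c_Nst/64.
\end{equation}

Let $\rho:=2^{1-\ell}\leq c_N/(256M)$, and set $I_j:=X\cap Q(x_j,\rho s)$ and $J_j:=Y\cap Q(y_j,\rho t)$ for $j=1,2$. By \eqref{fat},
$$I_j\subset X\cap Q(x_I,s/4)\subset I\subset Q(x_j,2s).$$
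Applying the doubling condition to the $\ell$ cubes centered at $x_j$ with side lengths $2\rho s,4\rho s,\dots,2s\in(h,\frac12)$, we get $\mu_X(I)\leq C_X^\ell\mu_X(I_j)$. The same statements hold for $J_j$. Thus the event
$$(x,x',y,y')\in I_1\times I_2\times J_1\times J_2$$
has probability at least $(C_XC_Y)^{-2\ell}$.

On this event, move the four points in \eqref{quadruple} to $x,x',y,y'$ one at a time. Each move changes $\Delta$ by another value of $\Delta$; for example, the first changes it by $\pm\Delta(x,x_1;y_1,y_2)$. All the points stay in $Q(x_I,s/4)$ or $Q(y_J,t/4)$, so by \eqref{MVT} each change is at most $M\rho st/2\leq c_Nst/512$. Hence
$$c_Nst/128\leq|\Delta(x,x';y,y')|\leq Mst,$$
and \eqref{K} gives $c_N/(5760M)\leq|\Delta|/h\leq1$. Since $1-\cos\tau\geq\tau^2/3$ for $|\tau|\leq1$, we have $1-\cos(\Delta/h)\geq10^{-8}(c_N/M)^2$ on the event. Off the event, $1-\cos(\Delta/h)\geq0$.
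\end{proof}

\section{The induction on scales}\label{induction}
Fix $f\in L^2(\mu_Y)$ and put
$$u(x,y) := e^{i\Phi(x,y)/h}f(y).$$
The operators $P_n,D_n,S_n$ act on $u$ in the variable $y$, and $\|\cdot\|$ denotes the norm of $L^2(\mu_X\times\mu_Y)$. Note that $\|u\|=\|f\|_{L^2(\mu_Y)}$.

\subsection{Inductive step}
\begin{proposition}\label{step}
If $\ell\leq n\leq K-\ell$, then $\|P_nu\|\leq2\eta^{-1}\|S_nu\|$.
\end{proposition}
\begin{proof}
Fix $I\in V_{K-n}(X)$ and $J\in V_n(Y)$, and write
$$F(x) := \Expect_{y\in J}u(x,y),\qquad a^2 := \Expect_{x\in I}|F(x)|^2,\qquad b^2 := \Expect_{x\in I,\,y\in J}|S_nu(x,y)|^2.$$
Since $P_nu=F$ on $I\times J$, it suffices to prove $a\leq2b/\eta$. The proposition then follows by squaring, multiplying by $\mu_X(I)\mu_Y(J)$, and summing over $I$ and $J$.

For $x,x'\in I$ we have $u(x,\cdot)=g_{x,x'}\,u(x',\cdot)$, where
$$g_{x,x'}(y) := e^{i(\Phi(x,y)-\Phi(x',y))/h},\qquad g_{x,x'}(y)\overline{g_{x,x'}(y')}=e^{i\Delta(x,x';y,y')/h}.$$
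By \eqref{MVT} and \eqref{K}, $\Lip(g_{x,x'})\leq3M5^{n-K}/h\leq5^n/3$. So Lemma \ref{covariance}, applied to $v=u(x',\cdot)$, gives
\begin{equation}\label{eigenfunction}
|F(x)-\kappa(x,x')F(x')|\leq\Expect_{y\in J}S_nu(x',y),\qquad\text{where}\quad\kappa(x,x') := \Expect_{y\in J}g_{x,x'}(y).
\end{equation}
Averaging over $x'\in I$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{pointwise}
|F(x)|\leq\Big(\Expect_{x'\in I}|\kappa(x,x')|^2\Big)^{1/2}a+b.
\end{equation}
On the other hand, expanding the square and taking real parts, Proposition \ref{four point} gives
$$\Expect_{x,x'\in I}|\kappa(x,x')|^2=\Expect_{\substack{x,x'\in I\\ y,y'\in J}}\cos\frac{\Delta(x,x';y,y')}{h}\leq1-\eta.$$
Taking the root mean square of \eqref{pointwise} over $x\in I$, we conclude that $a\leq(1-\eta/2)a+b$.
\end{proof}

\subsection{Proof of the main theorem}
If $K<2\ell$, then $h>5^{-2\ell}$ and the trivial bound $\|\mathcal B_h\|\leq\|p\|_{C^0}$ suffices. So assume $K\geq2\ell$, and define
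$$W_n := \sum_{k=n}^K5^{n-k}\|D_ku\|^2,\qquad G_n := \|P_nu\|^2+W_n.$$
By orthogonality, $G_n\leq\|u\|^2$. By the Cauchy--Schwarz inequality, $\|S_nu\|^2\leq\frac54W_n$.

Let $\ell<n\leq K-\ell$. Proposition \ref{step} gives $\|P_nu\|^2\leq5\eta^{-2}W_n$, and hence $G_n\leq6\eta^{-2}W_n$. Since $\|P_{n-1}u\|^2+\|D_{n-1}u\|^2=\|P_nu\|^2$, it follows that
$$G_{n-1}=\|P_nu\|^2+\tfrac15W_n=G_n-\tfrac45W_n\leq\big(1-\tfrac{2}{15}\eta^2\big)G_n\leq5^{-2\varepsilon_0}G_n.$$
Iterating, and using $5^{-K}\leq h$, we get
\begin{equation}\label{decay}
G_\ell\leq5^{-2\varepsilon_0(K-2\ell)}G_{K-\ell}\leq(5^{2\ell}h)^{2\varepsilon_0}\|f\|_{L^2(\mu_Y)}^2.
\end{equation}

Finally we put back the symbol. We have $\mathcal B_hf(x)=\int_YP_\ell(pu)(x,y)\dif\mu_Y(y)$, and Lemma \ref{covariance} with $g=p(x,\cdot)$ shows that
$$|P_\ell(pu)|\lesssim\|p\|_{C^1}\big(|P_\ell u|+P_\ell S_\ell u\big).$$
Therefore
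$$\|\mathcal B_hf\|_{L^2(\mu_X)}\lesssim\|p\|_{C^1}\big(\|P_\ell u\|+\|S_\ell u\|\big)\lesssim\|p\|_{C^1}G_\ell^{1/2}.$$
Together with \eqref{decay}, this proves Theorem \ref{main}. \qed

\begin{remark}
The linear structure of $\RR^d$ was used only to get \eqref{MVT} and a Lipschitz bound for $p$. So the same proof applies to compact metric spaces $X,Y$, with closed balls in place of cubes, if $\Phi$ is continuous and satisfies \eqref{MVT}, and $p$ is continuous and uniformly Lipschitz in $y$. The possibility of such an extension was raised in \cite[\S1.1]{BLT25}.
\end{remark}

\section{Applications}\label{applications}
\subsection{The Fourier transform}
\begin{proof}[Proof of Corollary \ref{classical}]
The measures $\mu_X,\mu_Y$ which witness regularity are doubling, so Theorem \ref{main} applies with $\Phi(x,y)=-x\cdot y$ and $p=1$. Let $a,b$ be uniformly distributed in $[-2,2]^d$, and let $\nu_X,\nu_Y$ be the laws of $x+ha$ and $y+hb$, where $x,y$ are drawn independently from $\mu_X,\mu_Y$. The density of $\nu_X$ is $w_X(\xi)=(4h)^{-d}\mu_X(Q(\xi,2h))$, which is $\gtrsim h^{\delta-d}$ on $X_h$. Likewise the density $w_Y$ of $\nu_Y$ is $\gtrsim h^{\delta'-d}$ on $Y_h$.

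Put $T\phi(\xi):=\int e^{-i\xi\cdot\zeta/h}\phi(\zeta)\dif\nu_Y(\zeta)$. Then
$$T\phi(x+ha)=\Expect_b\,e^{-i(x+ha)\cdot b}\int_Ye^{-ix\cdot y/h}e^{-ia\cdot y}\phi(y+hb)\dif\mu_Y(y).$$
Applying Theorem \ref{main} for each $a,b$, and then averaging, we find that $\|T\phi\|_{L^2(\nu_X)}\lesssim h^{\varepsilon_0}\|\phi\|_{L^2(\nu_Y)}$. If $f$ vanishes outside $Y_h$, then $\mathscr F_hf=(2\pi h)^{-d/2}T(f/w_Y)$. So
\[
\|\mathscr F_hf\|_{L^2(X_h)}\lesssim h^{-\frac d2}\,h^{\frac{d-\delta}{2}}\,h^{\varepsilon_0}\,h^{\frac{d-\delta'}{2}}\|f\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{Comparison of exponents}\label{comparison}
The bound stated in \cite[\S1.1.1]{BLT25} is
\begin{equation}\label{old}
1/\varepsilon_0\leq6\cdot10^9c_N^{-2}d^2(C_XC_Y)^{4\ell'}L^{2/3}\log L,
\end{equation}
where $L:=10^{14}d^3c_N^{-3}\max(1,\|\partial^2_{xy}\Phi\|_{C^1}^3)$ and $\ell':=\lceil\log_2(20L^{5/3})\rceil$. We show that \eqref{eta} satisfies \eqref{old} when $K\geq2\ell$. In the remaining case $h$ is bounded below, and any exponent is admissible.

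We first check that $C_XC_Y\geq2$. Take $x_1,x_2$ as in \eqref{quadruple} with $n=\ell$, and let $r:=|x_1-x_2|\leq s/4$. By \eqref{MVT}, $r\geq c_Ns/(16M)\geq32h$. The two cubes $Q(x_j,2r/5)$ are disjoint, and each $Q(x_j,8r/5)$ contains both. Doubling the one of smaller measure twice gives $C_X^2\geq2$. Similarly $C_Y^2\geq2$.

It follows that $(M/c_N)^4\leq2^{4\ell-36}\leq2^{-36}(C_XC_Y)^{4\ell}$. Moreover $M\leq d^2\max(1,\|\partial^2_{xy}\Phi\|_{C^1})$, so $2^\ell\leq1024M/c_N\leq L^{2/3}$ and $2\ell\leq\ell'$. Thus our exponent satisfies
$$1/\varepsilon_0=25\cdot10^{16}(M/c_N)^4(C_XC_Y)^{4\ell}\leq4\cdot10^6(C_XC_Y)^{4\ell'},$$
which implies \eqref{old}.

\end{document}
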